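\documentclass[a4paper]{article}
\usepackage{amssymb,amscd,amsmath,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\cc{\mathbb C}\def\zz{\mathbb Z}
\def\Ac{\mathscr A}\def\Bc{\mathscr B}\def\Dc{\mathscr D}\def\Ec{\mathscr E}
\def\Gc{\mathscr G}\def\Ic{\mathscr I}\def\Jc{\mathscr J}\def\Kc{\mathscr K}
\def\Lc{\mathscr L}\def\Mc{\mathscr M}\def\Nc{\mathscr N}\def\Qc{\mathscr Q}
\def\Rc{\mathscr R}\def\qf{\mathfrak q}
\def\hot{\hat\otimes}\def\Xh{\widehat X}\def\Yh{\widehat Y}
\def\Om{\Omega}\def\om{\omega}\def\te{\theta}\def\la{\lambda}\def\si{\sigma}
\def\nat{\natural}\def\dd{\mathbf d}\def\d{\partial}
\def\Kt{K^{\mathrm{top}}}\def\ch{\mathrm{ch}}\def\Tr{\mathrm{Tr}}
\def\Bar{\mathrm{Bar}}\def\Int{{\textstyle\int}}
\newcommand{\cqfd}{\hfill\rule{1ex}{1ex}}

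\begin{document}

\begin{center}
{\bf DIRECT IMAGES OF SECONDARY INVARIANTS\\[1mm]
IN THE OPTIMAL DEGREE}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove a Riemann-Roch-Grothendieck theorem in multiplicative $K$-theory for
every finitely summable quasihomomorphism of Fr\'echet $m$-algebras, with no
admissibility or multiplicativity assumption. For a $(p+1)$-summable
quasihomomorphism, the direct image with values in degree $n$ lowers the degree
by $\max(p,n)$, rounded up to the parity of $p$, and this is optimal. For an
$H$-unital target and the usual operator ideals it lowers the degree by $p$ for
all $n$.
\end{abstract}

\section{Introduction}

Multiplicative $K$-theory, due to Karoubi \cite{K}, refines a topological
$K$-theory class by a transgression of its Chern character in low degrees. For a
Fr\'echet $m$-algebra $\Ac$ and an auxiliary finitely summable algebra $\Lc$,
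Perrot \cite{P} defined such groups $MK^{\Lc}_n(\Ac)$ and placed them in a long
exact sequence with $\Kt_*(\Lc\hot\Ac)$ and $HC_*(\Ac)$. His
Riemann-Roch-Grothendieck theorem \cite[Theorem 6.3]{P} states that a
quasihomomorphism $\rho:\Ac\to\Ec^s\triangleright\Ic^s\hot\Bc$ of parity $p$ mod
2 induces a morphism of degree $-p$ between these sequences. It has three
hypotheses, which are kept in the sequel \cite{P2}. The algebra $\Ec$ must be
\emph{admissible}, that is, it must lift together with its trace over a
quasi-free extension of $\Bc$. The algebra $\Ic$ must carry an external product.
Finally $\Ic$ must be $(p+1)$-summable for even $p$, but $p$-summable for odd
$p$.

One would like the same conclusion for every $(p+1)$-summable
quasihomomorphism. We show that it holds in target degrees $n\le p$, that it
holds in all degrees for a large class of algebras $\Bc$, and that it is false
in general. We also find the exact degree which replaces $p$. Call $\Bc$
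\emph{$H$-unital} if its bar complex $\cdots\to\Bc^{\hot2}\to\Bc\to0$ has a
continuous linear contraction, as is the case when $\Bc$ is unital. The
following combines Theorems \ref{trr} and \ref{topt}.

\begin{theorem}\label{tmain}
Let $\rho:\Ac\to\Ec^s\triangleright\Ic^s\hot\Bc$ be a quasihomomorphism of
parity $p$ mod 2, with $\Ic$ $(p+1)$-summable, and let $\Lc$ be finitely
summable. Let $n\in\zz$, and let $s\ge p$ have the parity of $p$. Assume one of
the following:

(a) $s\ge n$;

(b) $\Bc$ is $H$-unital and $\Ic^2$ is dense in $\Ic$;

(c) $\Ec$ is admissible.

\noindent Then, writing $\Lc'=\Lc\hot\Ic$, there is a graded-commutative diagram
{\small\begin{equation}\label{rr}\minCDarrowwidth12pt
\begin{CD}
\Kt_{n+s+1}(\Lc\hot\Ac)@>>>HC_{n+s-1}(\Ac)@>>>MK^{\Lc}_{n+s}(\Ac)@>>>\Kt_{n+s}(\Lc\hot\Ac)\\
@VV{\rho_!}V @VV{\ch^s(\rho)}V @VV{\rho_!}V @VV{\rho_!}V\\
\Kt_{n+1}(\Lc'\hot\Bc)@>>>HC_{n-1}(\Bc)@>>>MK^{\Lc'}_{n}(\Bc)@>>>\Kt_{n}(\Lc'\hot\Bc)
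\end{CD}\end{equation}}%
which is natural in $\Ac$, invariant under conjugation of $\rho$, and compatible
with the $SBI$ sequences. Conversely, if $n\ge1$, $0\le s<\max(p,n)$ and
$s\equiv p$ mod 2, there is a $(p+1)$-summable quasihomomorphism of this parity
for which no such diagram exists.
\end{theorem}

The density condition in (b) holds for $\cc$, for the smooth compact operators
and for the Schatten ideals. If $\Ic$ has an external product, take $\Lc=\Ic$
and compose with $\Ic\hot\Ic\to\Ic$. Case (c) then gives a diagram with the
properties listed in \cite{P}, and with one more order of summability allowed in
the odd case. This matters for the Dirac operator of a manifold of odd dimension
$p\ge3$. Its Fredholm module is $(p+1)$-summable but not $p$-summable, so
\cite{P} lowers the degree by $p+2$, whereas we lower it by the dimension.

Several ingredients are classical. Passing to high powers of the ideal of the
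free product $\Ac*\Ac$ \cite{Cu1,CC} is Nistor's construction of the bivariant
Chern character \cite{N1,N2}, which we use in the form given by Cuntz and
Quillen \cite{CQ}. The crossed product used in the odd case comes from Zekri
\cite{Z}. Filtering cyclic words by the number of letters outside an ideal is
Wodzicki's method \cite{W}. The behaviour of the Hodge filtration under excision
was studied by Puschnigg \cite{Pu1} (see also \cite{Me}), and for split and
invertible extensions in \cite{Pu2}. For $\Ic=\cc$ and cyclic homology alone,
the doubling of degrees in (a) belongs to that circle of results, and we claim
no priority for it. Our contribution is the direct image in multiplicative
$K$-theory without admissibility, the fact that summability and excision cost
the \emph{maximum} of their two degrees, and case (b). We construct maps on
homology groups, and we do not compare the secondary ones with the explicit
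cocycles of \cite{P}. The problem of a bivariant secondary $K$-theory, also
raised in \cite{P}, is not addressed.

Section \ref{scy} collects what we need about cyclic homology. Section
\ref{sbiv} constructs $\ch^s(\rho)$ and is the only place where (a), (b), (c)
are used. Section \ref{sm} allows arbitrary coefficient complexes in
multiplicative $K$-theory, and section \ref{srr} deduces the
Riemann-Roch-Grothendieck theorem. The counterexamples are in section \ref{sopt}.

\section{Cyclic homology}\label{scy}

Algebras are Fr\'echet $m$-algebras, and $\hot$ is the completed projective
tensor product. Homology is that of the underlying vector spaces. Formulas
written on elementary tensors define continuous maps on completed tensor
products, and a ``span'' means the image of such a map.

An algebra $\Ic$ is $k$-summable if it is given a continuous cyclically
invariant functional $\Tr$ on $\Ic^{\hot k}$ which factors through the product
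(for $k=1$, a continuous trace). For a Fr\'echet space $V$, the \emph{partial
trace} $\Tr\otimes1$ is well defined on the image of $\Ic^{\hot k}\hot V$ in
$\Ic\hot V$, as one sees by applying continuous functionals on $V$. In the same
way, a tensor product of finitely summable algebras is finitely summable.

\subsection{Precyclic spaces}

A \emph{precyclic space} $Y=(Y_j)_{j\ge0}$ has faces and cyclic operators with
the usual relations, but no degeneracies. An algebra $\Dc$ gives
$C_j(\Dc)=\Dc^{\hot(j+1)}$. The operators $b,d,\kappa$ on noncommutative forms
are expressed through faces and cyclic operators, so they act on
$\Om^jY=Y_j\oplus Y_{j-1}$ for any $Y$. Let $\Xh(Y)=\prod_j\Om^jY$, with the
boundary of \cite{CQ}:
$$
\d=b-(1+\kappa)d\ \mbox{ on }\Om^{2j+1},\qquad
\d=\sum_{i=0}^{2j}\kappa^id-\sum_{i=0}^{j-1}\kappa^{2i}b\ \mbox{ on }\Om^{2j}.
$$
The Hodge filtration is $F^m=b\Om^{m+1}\oplus\Om^{>m}$, and $X_m=\Xh/F^m$. The
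homology of $\Xh$ is $HP_*$, and $HN_n=H_n(F^{n-1})$. There are natural
isomorphisms
\begin{equation}\label{hom}
H_m(X_m)=HC_m,\qquad H_{m-1}(X_m)=\mathrm{Im}(S:HC_{m+1}\to HC_{m-1}),
\end{equation}
where $HC_*$ is the homology of Connes' complex of cyclic coinvariants. The
proofs in \cite{CQ} use only the identities among $b,d,\kappa$, and so apply to
every $Y$.

\begin{lemma}\label{lqis}
Let $Y'\subset Y$ be precyclic spaces. If $HC_j(Y/Y')=0$ for $j\le m+1$, then
$X_m(Y')\to X_m(Y)$ is a quasi-isomorphism. If this holds for all $m$, then so
is $\Xh(Y')\to\Xh(Y)$.
\end{lemma}
{\it Proof:} The map on $HC_j$ is bijective for $j\le m$ and onto for $j=m+1$.
Apply (\ref{hom}). The second assertion follows from the Milnor sequence for the
towers $(X_m)$. \cqfd

\subsection{The tensor algebra}

Write $\Xh(\Dc)$ for $\Xh(C(\Dc))$. By \cite{CQ} this is the completion of the
$X$-complex of the tensor algebra $T\Dc$ along $J\Dc=\mathrm{Ker}(T\Dc\to\Dc)$.
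With $\om(y,z)=yz-y\otimes z$, the form $y_0dy_1\ldots dy_{2j}$ corresponds to
$x=y_0\,\om(y_1,y_2)\cdots\om(y_{2j-1},y_{2j})$, and $x\,dy$ corresponds to
$\nat x\dd y$. The even forms of degree $\ge2j$ correspond to $(J\Dc)^j$. For
odd $m$ and $x\in\Om^{m-1}$ (or $x\in\Dc^+$ if $m=1$), the Leibniz rule gives
$\nat x\,\dd\om(y,z)\equiv-b(x\,dy\,dz)$ modulo $\Om^{m+2}$. Hence $F^m$ is
spanned by $\Om^{>m}$ together with
\begin{equation}\label{gen}
\d\Om^{m+1}\quad(m\mbox{ even}),\qquad\quad
\nat x\,\dd\om(y,z)\quad(m\mbox{ odd}).
\end{equation}

A smooth family of homomorphisms $f_t:T\Dc\to\Rc$ satisfies the Cartan homotopy
formula $\frac d{dt}X(f_t)=[\d,h_t]$. Here $h_t(\nat x\dd y)=f(x)\dot f(y)$ for
$y\in\Dc$, and
$$
h_t(y_1\otimes\cdots\otimes y_k)=\sum_{i<j}\nat\,
f(y_1)\cdots\dot f(y_i)\cdots\dd f(y_j)\cdots f(y_k).
$$
At most two factors of a product are differentiated. So if $f_t$ maps $J\Dc$
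into an ideal of $\Rc$, then $h_t$ extends to the adic completions. If the $f_t$
come from homomorphisms $\Dc\to\Dc'$, then $h_t(F^m)\subset F^{m-1}$; see
\cite{CQ} or \cite[proof of Proposition 3.12]{P}.

Let $\Dc[0,1]=C^\infty([0,1],\Dc)$, and let $S\Dc$ be the ideal of functions
vanishing to infinite order at both ends. Integrating $h_t$ for the evaluation
maps gives a natural odd map
$$
\Int:\Xh(\Dc[0,1])\to\Xh(\Dc),\qquad[\d,\Int]=X(\mathrm{ev}_1)-X(\mathrm{ev}_0).
$$
It vanishes on constants and is unchanged by reparametrization.

\section{Quasihomomorphisms and Chern character}\label{sbiv}

We use quasihomomorphisms in the sense of \cite[Definition 3.1]{P}. Thus
$\Ic\hot\Bc$ is a continuously embedded ideal of $\Ec$, and the semi-direct sum
is an $m$-algebra. An even $\rho$ is a pair of homomorphisms
$\rho_\pm:\Ac\to\Ec$ whose difference maps continuously to $\Ic\hot\Bc$. An odd
$\rho$ is a homomorphism $\Ac\to M_2(\Ec)$ whose off-diagonal entries map
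continuously to $\Ic\hot\Bc$. Throughout, $\rho$, $p$ and $s$ are as in Theorem
\ref{tmain}.

\subsection{The universal algebra}

Let $Q\Ac$ be the free product of two copies of $\Ac$ in the category of
$m$-algebras, with inclusions $\iota,\bar\iota$ and flip $\si$. Write $a$ for
$\frac12(\iota a+\bar\iota a)$ and $qa$ for $\frac12(\iota a-\bar\iota a)$.
Sending $a_0\,qa_1\cdots qa_j$ to $a_0da_1\ldots da_j$ identifies the algebraic
free product with $\Om\Ac$ under the Fedosov product \cite{Cu1,CQ}. This change
of basis has at most exponentially many terms in either direction. Hence $Q\Ac$
is the completion of $\bigoplus_j\Om^j\Ac$ for the seminorms
$\sum_jR^j\|x_j\|$, $R\ge1$. We call $j$ the \emph{weight}.

In the even case put $\Qc=Q\Ac$, and define $\varphi:\Qc\to\Ec$ by
$\varphi\iota=\rho_+$, $\varphi\bar\iota=\rho_-$. In the odd case put
$\Qc=Q\Ac\oplus\epsilon\,Q\Ac$, where the multiplier $\epsilon$ has weight zero,
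$\epsilon^2=1$ and $\epsilon x\epsilon=\si(x)$. Define $\varphi:\Qc\to M_2(\Ec)$
by $\varphi\iota=\rho$ and $\epsilon\mapsto\mathrm{diag}(1,-1)$, and from now on
write $\Ec,\Ic$ for $M_2(\Ec),M_2(\Ic)$. This affects neither the hypotheses nor
the $K$-groups.

In both cases let $\Qc_j$ be the part of weight $j$, and let $\qf$ be the ideal
of elements of positive weight. Then
$\Qc_i\Qc_j\subset\Qc_{i+j}\oplus\Qc_{i+j+2}$, and $\si$ acts on $\Qc_j$ by
$(-1)^j$. Let $e_j=\frac12(1+(-1)^j\si)$ be the projection on weights congruent
to $j$ mod 2. On elements of weight $\ge j\ge1$, the map $\varphi$ lifts
continuously to $\Ic^{\hot j}\hot\Bc$.

The words of total weight $\ge k$ form precyclic subspaces $W^kC(\Qc)$ and
$W^kC(\qf)$. We denote their complexes by $W^k\Xh(\Qc)$ and $W^k\Xh(\qf)$. The
symbol $F^mW^k$ means the Hodge filtration of the precyclic space $W^kC(\Qc)$,
which may be smaller than $F^m\cap W^k$. It is spanned by $W^k\Om^{>m}$ and the
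generators (\ref{gen}) built from words of weight $\ge k$.

Define $\Delta:\Xh(\Ac)\to\Xh(\Qc)$ as follows. In the even case,
$\Delta=X(\iota)-X(\bar\iota)$. In the odd case, choose a smooth function $\xi$
on $[0,1]$ going from $0$ to $1$ and flat at both ends, and put
$$
\iota_t(a)=e^{\pi i\xi(t)\epsilon}\,\iota(a)\,e^{-\pi i\xi(t)\epsilon}
=a+e^{2\pi i\xi(t)\epsilon}qa,\qquad \Delta=\Int X(\iota_\bullet).
$$

\begin{lemma}\label{ldelta}
$\Delta$ is a chain map of the parity of $\rho$, and $e_{s+1}\Delta=\Delta$. It
sends $F^m$ into $F^mW^1$ in the even case, and into $F^{m-1}W^2$ in the odd
case.
\end{lemma}
{\it Proof:} The even case is clear. In the odd case $\Delta$ anticommutes with
$\d$ because $\iota_0=\iota_1$. The automorphism $\si$ rotates the loop by half
a turn, so $\si\Delta=\Delta$. It is therefore enough to prove
$\Delta F^m\subset F^{m-1}W^1$, and then to apply $e_0$.

Every term of $h_t$ contains a derivative $\dot\iota$, which has weight one.
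Since $\Delta$ is odd and sends each $F^j$ into $F^{j-1}$, we get
$\Delta\Om^{>m}\subset W^1\Om^{\ge m}$. By (\ref{gen}) this settles even $m$.
For odd $m$, omitting $\iota_t$ from the notation, we have
$$
h_t\big(\nat x\,\dd\om(a,a')\big)
=x\,\dot\om(a,a')+\d\big(\nat\,x\dot a\,\dd a'\big).
$$
The first term lies in $W^1\Om^{>m}$ and the second in $\d W^1\Om^{\ge m}$. Both
are contained in $F^{m-1}W^1$. \cqfd

\begin{proposition}\label{pPi}
There are operators $\Pi$ and $H$ on $\Xh(\Qc)$, natural in $\Ac$ and preserving
$\Xh(\qf)$ and every $W^k$, such that $\Pi=1+[\d,H]$ and
$$
\Pi\,W^1\subset W^{s+1},\qquad
\Pi\Delta\,F^{m+s}\Xh(\Ac)\subset F^mW^{s+1}\quad\mbox{for all }m.
$$
\end{proposition}
{\it Proof:} Let $N$ be multiplication by $j$ on $\Qc_j$. Extend it to a
derivation of $T\Qc$, and then to $X(T\Qc)$. The homotopy formula for the family
$T(t^N)$ at $t=1$ gives $N=[\d,h]$, where $h$ preserves weights and $X(T\qf)$.
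We claim that
\begin{equation}\label{step}
(N-j)e_j\,F^mW^j\subset F^{m-2}W^{j+2}.
\end{equation}
For letters of weights $|y|$ and $|z|$ one has
$N\om(y,z)=(|y|+|z|)\,\om(y,z)+\nu(y,z)$, where $\nu(y,z)\in\Qc$ has weight
$|y|+|z|+2$. Hence on a form of weight $w$, the operator $N-w$ raises the weight
by at least two and lowers the degree by at most two. This proves (\ref{step})
on $\Om^{>m}$, and so also for even $m$, because $N$ commutes with $\d$. For odd
$m$, if $\nat x\,\dd\om(y,z)$ has weight $w$, then
$$
(N-w)\,\nat x\,\dd\om(y,z)=\nat x'\,\dd\om(y,z)+\nat x\,\dd\nu(y,z),
\qquad x'=(N-|x|)x\in\Om^{\ge m-3}.
$$
Both terms lie in $F^{m-2}W^{w+2}$ by (\ref{gen}). This proves the claim.

Now put $\Pi=\prod_{j=1}^s(1-j^{-1}Ne_j)$. The factors commute. Each is
homotopic to the identity through $-j^{-1}he_j$, and this gives $H$. Applying
(\ref{step}) with increasing $j$ in each parity yields $\Pi W^1\subset W^{s+1}$.
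On the image of $\Delta$ only the factors with $j\equiv s+1$ act nontrivially.
There are $s/2$ of them in the even case and $(s-1)/2$ in the odd case. Together
with Lemma \ref{ldelta}, the total loss in Hodge filtration is $s$ in both
cases. \cqfd

\subsection{Excision in high weight}

\begin{lemma}\label{lexc}
For $k\ge1$ and $j<k$ one has $HC_j\big(W^kC(\Qc)/W^kC(\qf)\big)=0$.
\end{lemma}
{\it Proof:} Consider first $\Bar=\bigoplus_{r\ge0}\qf^{\hot r}$, with the
boundary $b'$ that multiplies adjacent letters, the $i$-th product having sign
$(-1)^{i-1}$. Let $V=\{qa:a\in\Ac\}$, and let $V'$ be its obvious complement in
$\Qc_1$. Then $\qf=V\oplus V'\oplus W^2\Qc$. Multiplication
$\qf\hot V\to W^2\Qc$ is an isomorphism which preserves weights and is left
$\qf$-linear.

Take a word whose letters each lie in one of these three summands. Write it as
$x_1\otimes\cdots\otimes x_t\otimes w$, where the \emph{tail} $w$ is the longest
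final segment with letters in $V'$. If $x_t=yv\in W^2\Qc$, with $y\in\qf$ and
$v\in V$, let $h$ send the word to
$$
(-1)^{t-1}\,x_1\otimes\cdots\otimes x_{t-1}\otimes y\otimes v\otimes w .
$$
Let $h$ vanish on all other words. It preserves weight and tail length. The
terms of $b'$ involving a letter of the tail shorten the tail. Modulo these
terms, left linearity shows that $b'h+hb'$ is the identity on words with
$x_t\in W^2\Qc$, and on words with $x_t\in V$ and $t\ge2$.

A word whose weight exceeds its length contains a letter of $W^2\Qc$, so it is
of one of these two kinds. Thus $1-b'h-hb'$ shortens its tail, keeps its length
and does not lower its weight. It follows that $E=(1-b'h-hb')^k$ kills every
word of length $r\le k$ and weight $>r$. Moreover $E$ is homotopic to the
identity through a continuous map that does not lower weights.

Now filter Connes' complex of the quotient by the number $\nu\ge1$ of letters in
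$\Qc_0$. The filtration is finite in each degree. Its $\nu$-th graded piece
consists of the $\zz/\nu$-coinvariants of $W^k\big((\Qc_0\hot\Bar)^{\hot\nu}\big)$,
with the boundary induced by $b'$. A word of degree $j<k$ has $j+1-\nu<k$
letters in $\qf$ and weight $\ge k$. So one of its blocks has weight larger than
its length, and $(1\otimes E)^{\otimes\nu}$ kills it. This map is homotopic to
the identity on the subcomplex $W^k$, and taking coinvariants is exact. Hence
every graded piece has zero homology in degree $j$. \cqfd

\subsection{Extensions of the trace}

Apply $\varphi$ to each letter of a word in $W^{s+1}C(\qf)$, multiply the
factors in $\Ic$, and take the partial trace. As $s\ge p$, this defines a map of
precyclic spaces
$$
\tau:W^{s+1}C(\qf)\to C(\Bc).
$$
On $X$-complexes it is the homomorphism $T\qf\to\Ic\hot T\Bc$ followed by the
partial trace.

\begin{definition}\label{dext}
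An \emph{extension of the trace in degree $m$} consists of a complex $\Yh$, a
subcomplex $F\Yh$, and chain maps $J:\Xh(\Bc)\to\Yh$ and
$\tau':W^{s+1}\Xh(\Qc)\to\Yh$ sending $F^m\Xh(\Bc)$ and $F^mW^{s+1}$ into
$F\Yh$, such that

i) $J$ and the induced map $X_m(\Bc)\to\Yh/F\Yh$ are quasi-isomorphisms;

ii) $\tau'-J\tau=[\d,K]$ on $W^{s+1}\Xh(\qf)$, for a given odd map $K$.
\end{definition}

\begin{proposition}\label{pext}
Each of the hypotheses (a), (b), (c) of Theorem \ref{tmain} provides an
extension of the trace in degree $m=n-1$, natural in $\Ac$.
\end{proposition}
{\it Proof:} Put $k=s+1$. In the first two cases we construct a precyclic space
$Y\supset C(\Bc)$ and a map $W^kC(\Qc)\to Y$ extending $\tau$. We then take
$\Yh=\Xh(Y)$, $F\Yh=F^m\Xh(Y)$ and $K=0$.

\medskip\noindent{\bf (a)} Let $Y$ be the pushout of
$C(\Bc)\leftarrow W^kC(\qf)\to W^kC(\Qc)$. Then
$Y/C(\Bc)=W^kC(\Qc)/W^kC(\qf)$. Since $m+1=n<k$, Lemmas \ref{lexc} and
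\ref{lqis} give the assertion about $X_m$.

For $\Xh$ we use excision \cite{Cu2}: for a linearly split extension of
$m$-algebras, $\Xh$ of the ideal is quasi-isomorphic to the kernel of the map
from $\Xh$ of the algebra to $\Xh$ of the quotient. Thus
$\Xh(\qf)\to W^1\Xh(\Qc)$ is a quasi-isomorphism. By Proposition \ref{pPi}, the
inclusions $W^k\subset W^1$ are homotopy equivalences for both $\qf$ and $\Qc$.
Hence $\Xh(Y/C(\Bc))$ is acyclic.

\medskip\noindent{\bf (b)} The square of $\Ic\hot\Bc$ is dense in $\Ic\hot\Bc$.
Therefore
\begin{equation}\label{lin}
e(zi)=(ez)i,\qquad(iz)e=i(ze)\qquad(e\in\Ec,\ z\in\Ic\hot\Bc,\ i\in\Ic),
\end{equation}
since these identities hold when $z$ is a product. Identify $\Qc_0$ with
$\Qc/\qf$. Let $\Gc\cong\Qc_0\oplus\Ic\hot\Bc$ be the algebra of pairs
$(a,e)\in\Qc_0\times\Ec$ with $e-\varphi(a)\in\Ic\hot\Bc$. It receives a
homomorphism from $\Qc$. Give weight $w$ to the letters of $\Gc$ coming from
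$\Ic^{\hot w}\hot\Bc$, and weight zero to those in $\Qc_0$. By (\ref{lin}), the
words of weight $\ge k$ span a precyclic space $W^kC(\Gc)$, and $W^kC(\Qc)$ maps
to it.

The space $C_j(\Gc)$ is a direct sum indexed by the set $P\subset\zz/(j+1)$ of
positions occupied by $\Qc_0$. For $P\ne\emptyset$, the complement $P^c$ is a
union of arcs $\alpha$. We keep only one factor $\Ic$ for each arc:
$$
Z_P=\Qc_0^{\hot P}\hot\bigotimes_\alpha\big(\Ic\hot\Bc^{\hot\alpha}\big).
$$
Let $Y_P\subset Z_P$ be the sum of the images of the spaces
\begin{equation}\label{pres}
\Qc_0^{\hot P}\hot\bigotimes_\alpha\big(\Ic^{\hot w_\alpha}\hot\Bc^{\hot\alpha}\big),
\qquad w_\alpha\ge1,\quad\sum_\alpha w_\alpha\ge k,
\end{equation}
all tensor products being completed. Put $Y_\emptyset=\Bc^{\hot(j+1)}$ and
$Y_j=\bigoplus_PY_P$. Define $\mu:W^kC(\Gc)\to Y$ by multiplying the factors in
$\Ic$ along each arc, and by the partial trace when $P=\emptyset$.

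The cyclic operator of $Y$ rotates the positions. The faces are the usual ones
on $Y_\emptyset$. On $Y_P$ they multiply adjacent letters by these rules.
\begin{itemize}
\item Two letters in an arc are multiplied in $\Bc$.
\item A letter $a\in\Qc_0$ next to an arc acts through $\varphi(a)$ on the copy
of $\Ic\hot\Bc$ formed by the factor $\Ic$ of that arc and its adjacent letter.
\item Two letters of $\Qc_0$ are multiplied in $\Gc$. The component in
$\Ic\hot\Bc$ is regarded as a new arc of length one.
\end{itemize}
Afterwards, arcs which have become adjacent are joined by multiplying their
factors in $\Ic$. If no letter of $\Qc_0$ remains, we take the partial trace.

Before the trace is taken, these rules are continuous maps on $Z_P$. By
(\ref{lin}) they lift to continuous maps between the spaces (\ref{pres}) which
do not lower the total weight: one acts on the first or last factor of
$\Ic^{\hot w_\alpha}$. So the faces are well defined on $Y$, and their
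composites are continuous on (\ref{pres}). By (\ref{lin}) and cyclicity of the
trace, $\mu$ commutes with faces and cyclic operators. Every power of $\Ic$ is
dense in $\Ic$, so each space (\ref{pres}) has a dense subspace whose image in
$Y$ lies in the range of $\mu$. Hence the precyclic identities pass from
$W^kC(\Gc)$ to $Y$. The composite $W^kC(\Qc)\to Y$ extends $\tau$.

Filter Connes' complex of $Y/C(\Bc)$ by the cardinality of $P$. On the graded
pieces only the first rule survives. So before taking cyclic coinvariants, the
boundary is that of a tensor product of bar complexes of $\Bc$, one for each
arc, and there is at least one arc. Apply the contraction of the bar complex to
the first arc. It does not touch the factors $\Ic$, so it preserves the
subspaces $Y_P$. Thus $HC_*(Y/C(\Bc))=0$, and Lemma \ref{lqis} applies.

\medskip\noindent{\bf (c)} Admissibility \cite[Definition 3.2]{P} provides a
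quasi-free extension $0\to\Jc\to\Rc\to\Bc\to0$, and a linearly split extension
$0\to\Nc\to\Mc\to\Ec\to0$ with $\Mc\triangleright\Ic\hot\Rc$ lying over
$\Ec\triangleright\Ic\hot\Bc$. In addition, the partial trace extends to a chain
map
$$
\Tr:F^{2p+1}_{\Ic\hot\Rc}X(\Mc)\to X(\Rc)
$$
of order zero for the $\Nc$-adic and $\Jc$-adic filtrations. (For $p=0$ this is
the convention stated after that definition.) Let $\Yh$ be the $\Jc$-adic
completion of $X(\Rc)$, with $F\Yh$ its $m$-th filtration step. Let $J$ be
induced by $T\Bc\to\Rc$. It is a filtered homotopy equivalence \cite{CQ}.

Let $\ell:\Ec\to\Mc$ and $\ell':\Ic\hot\Bc\to\Ic\hot\Rc$ be the linear sections.
Lift $\varphi$ to the continuous linear map
$$
\tilde\varphi(a_0\,qa_1\cdots qa_j)
=\ell\varphi(a_0)\,\ell'\varphi(qa_1)\cdots\ell'\varphi(qa_j),
$$
extended linearly over $\epsilon$ in the odd case. The induced homomorphism
$T\Qc\to\Mc$ sends $J\Qc$ to $\Nc$, and sends weight $\ge j$ to
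$(\Ic\hot\Rc)^j$. So it sends $W^kX(T\Qc)$ into the domain of $\Tr$. Let $\tau'$
be the composite. On $\qf$, the maps $(1-t)\ell'\varphi+t\tilde\varphi$ are
lifts of $\varphi$ to $\Ic\hot\Rc$, and they send weight $\ge j$ into the image
of $\Ic^{\hot j}\hot\Rc$. Their integrated Cartan homotopy, followed by the
partial trace, is the required $K$. \cqfd\\

Put $\la=\sqrt{2\pi i}$. We define
$$
\ch^s(\rho)=J^{-1}\tau'\Pi\Delta\quad\mbox{(even case)},\qquad
\ch^s(\rho)=\la^{-1}J^{-1}\tau'\Pi\Delta\quad\mbox{(odd case)},
$$
where $J$ is inverted on homology. By Proposition \ref{pPi} and Definition
\ref{dext}, this gives maps $HC_{n+s-1}(\Ac)\to HC_{n-1}(\Bc)$,
$HN_{n+s}(\Ac)\to HN_n(\Bc)$ and $HP_{*+s}(\Ac)\to HP_*(\Bc)$. They come from
maps of pairs of complexes, so they graded-commute with the $SBI$ sequences.

\section{Multiplicative $K$-theory}\label{sm}

Let $\Kc$ be the algebra of smooth compact operators, and
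$p_0=\mathrm{diag}(1,0)$. Let $U_0(\Dc)$ be the set of idempotents in
$p_0+M_2(\Kc\hot\Dc)$, and $U_1(\Dc)$ the set of invertibles in $1+\Kc\hot\Dc$.
Their smooth homotopy classes form $\Kt_i(\Dc)$. This functor is split exact,
and there are natural Bott maps $\beta:U_i(\Dc)\to U_{i+1}(S\Dc)$ inducing
isomorphisms; see \cite{Ph} and \cite[\S4]{P}.

Fix $r$ such that $2r$ exceeds both $s$ and the summability degree of $\Lc$. An
element $u\in U_i(\Lc\hot\Dc)$ has a canonical lift $\hat u$ over the completed
tensor algebra. Its Chern character is the cycle $c(u)\in\Xh(\Dc)$ of
\cite[Lemma 4.5]{P}:
\begin{equation}\label{char}
c(e)=\Tr(\hat e-p_0)^{2r+1},\qquad
c(g)=\frac{(r!)^2}{\la\,(2r)!}\,
\Tr\,\nat\,\hat g^{-1}\big[(\hat g-1)(\hat g^{-1}-1)\big]^r\dd\hat g .
\end{equation}
It is natural in $\Dc$ and additive under direct sums.

\begin{lemma}\label{lnat}
Suppose that a cycle $z(u)\in\Xh(\Dc)$ is attached to each path
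$u\in U_i(\Lc\hot\Dc[0,1])$, naturally in $\Dc$, and that it vanishes on
constant paths. Then $z(u)=\d w(u)$ with $w$ natural, and $w$ is additive if $z$
is.
\end{lemma}
{\it Proof:} Regard $\tilde u(x,t)=u(xt)$ as a path in $t$ over the algebra
$\Dc[0,1]$. Put $w(u)=\int z(\tilde u)$. Its boundary is $z(u)$ minus the value
of $z$ on a constant path. \cqfd\\

In particular, the Chern-Simons form of a path $u$ used in \cite{P} equals
$\int c(u)$ modulo boundaries, since both have boundary $c(u(1))-c(u(0))$.

\begin{definition}
Let $\phi:\Xh(\Dc)\to Y$ be a chain map to a $\zz_2$-graded complex. Then
$M^{\Lc}_i(\Dc;\phi)$ is the set of pairs $(u,\te)$, with $u\in U_i(\Lc\hot\Dc)$
and $\te\in Y$ of parity $i+1$ such that $\d\te=\phi c(u)$, modulo the relation
$$
(u(0),\te)\sim\big(u(1),\ \te+\phi\Int c(u)+\d y\big)
$$
for paths $u$ and chains $y$.
\end{definition}

For the projection $\Xh(\Dc)\to X_{n-1}(\Dc)$ and $i=n$, this is
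$MK^{\Lc}_n(\Dc)$ by \cite[Remark 5.3]{P}. The proofs of \cite[Lemma 5.2 and
Proposition 5.4]{P} apply unchanged to any $\phi$. They show that $M_i^{\Lc}$ is
an abelian group under direct sum, with an exact sequence
\begin{equation}\label{ex}
\Kt_{i+1}(\Lc\hot\Dc)\to H_{i+1}(Y)\stackrel\delta\to M^{\Lc}_i(\Dc;\phi)
\to\Kt_i(\Lc\hot\Dc)\to H_i(Y).
\end{equation}
The outer maps are $\phi c$, and $\delta\te$ is the trivial element paired with
$\la\te$. Up to the factor $\la$, the first map is also $\phi\int c$ on based
loops. By the five lemma, composing $\phi$ with a quasi-isomorphism does not
change the group. If $Y=\Yh/F$ and $\phi$ is given with a lift to $\Yh$, the
\emph{negative Chern character} of $(u,\te)$ is the class of
$\phi c(u)-\d\tilde\te$ in $H_i(F)$, for any lift $\tilde\te$ of $\te$.

Let $Y[1]$ be $Y$ with reversed parity and boundary $-\d$. Then
$\phi\int:\Xh(S\Dc)\to Y[1]$ is a chain map.

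\begin{lemma}\label{lsusp}
There is a natural isomorphism
$M_i^{\Lc}(\Dc;\phi)\cong M^{\Lc}_{i+1}(S\Dc;\phi\int)$. It covers $\beta$,
multiplies $H_{i+1}(Y)$ by $-\la$, and multiplies the negative Chern character
by $\la$.
\end{lemma}
{\it Proof:} Write $\approx$ for equality up to the boundary of a natural
additive chain. We first show that $\int c(\beta u)\approx\la c(u)$.

Put $\Dc'=\Kc\hot\Lc\hot\Dc$. Viewing $u$ as a finite matrix over $\Dc'^+$, let
$c_0(u)\in\Xh(\Dc')$ be its character (\ref{char}) with $r=0$. Let $\Gc_i$ be
the universal $m$-algebra generated by the entries of $e-p_0$ for a $2\times2$
idempotent $e$ ($i=0$), or by $g-1$ and $g^{-1}-1$ ($i=1$). It is a Fr\'echet
algebra. For its tautological element, \cite[Lemma 4.4]{P} says that
$\int c_0(\beta u)-\la c_0(u)$ is a boundary. Fix a primitive once and for all.
Pushing it along the classifying homomorphism $\Gc_i\to\Dc'$ gives a natural
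primitive for every $u$.

Next, \cite[\S4]{P} constructs a natural chain map $t:\Xh(\Dc')\to\Xh(\Dc)$. It
is the Goodwillie equivalence followed by a cocycle $\widehat\chi^{2r}$ which
involves the trace on $\Kc\hot\Lc$. By \cite[Lemma 4.5]{P}, $c(u)$ is the value
of that cocycle on a natural $(b+B)$-cycle projecting to $c_0(u)$. The
Goodwillie equivalence inverts this projection up to a natural homotopy
\cite[Propositions 2.3 and 2.4]{P}, so $c\approx tc_0$. Lemma \ref{lnat} gives
$\int tc_0\approx t\int c_0$ on paths. Therefore
$$
\Int c(\beta u)\approx t\Int c_0(\beta u)\approx\la\,tc_0(u)\approx\la\,c(u).
$$
All the primitives are traces over $\Kc$, hence additive.

Write $\int c(\beta u)-\la c(u)=\d l(u)$, and send $(u,\te)$ to
$(\beta u,-\la\te-\phi l(u))$. This pair satisfies the transgression condition
in $Y[1]$. For a path $u$, the chain
$$
\Int\Int c(\beta u)+\la\Int c(u)+l(u(1))-l(u(0)),
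$$
with the inner integral taken along the path, is a natural cycle vanishing on
constant paths. By Lemma \ref{lnat} it is a boundary. Hence the map respects the
equivalence relation, and, taking $u$ to be a loop, it gives a morphism of the
sequences (\ref{ex}). It is bijective by Bott periodicity and the five lemma.
The last two assertions follow from the formula. \cqfd

\section{Riemann-Roch-Grothendieck theorem}\label{srr}

\begin{theorem}\label{trr}
Under any of the hypotheses (a), (b), (c) of Theorem \ref{tmain}, there is a
homomorphism $\rho_!:MK^{\Lc}_{n+s}(\Ac)\to MK^{\Lc\hot\Ic}_n(\Bc)$ which makes
(\ref{rr}) graded-commutative. The Chern characters with values in $HN_*$ and
$HP_*$ intertwine $\rho_!$ with $\ch^s(\rho)$. All these maps are natural in
$\Ac$ and invariant under conjugation. On topological $K$-theory, $\rho_!$ is
the homotopy invariant map of \cite[\S6]{P}, up to the sign convention for
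$\Kt_0$ in the odd case.
\end{theorem}
{\it Proof:} Take the extension of the trace given by Proposition \ref{pext},
and put $Y=\Yh/F\Yh$.

\medskip\noindent{\bf i) A split extension.} We define an extension
$0\to\Dc_1\to\Dc\stackrel\pi\to\Ac\to0$ with two multiplicative sections
$\iota_\pm$, and a chain map $\Gamma:\Xh(\Dc)\to W^1\Xh(\Qc)$ of the parity of
$\rho$.

In the even case take $\Dc=\Qc$, $\Dc_1=\qf$, $\iota_+=\iota$,
$\iota_-=\bar\iota$ and $\Gamma=1-X(\iota_-\pi)$. In the odd case take
$\Dc_1=S\qf$ and $\Dc=\iota(\Ac)+S\qf\subset\Qc[0,1]$. Let
$\iota_+=\iota_\bullet$, let $\iota_-$ be the constant loop $\iota$, and put
$\Gamma=\int$. This is a chain map with values in $W^1$, because elements of
$\Dc$ are loops with derivative in $\qf$. In both cases
$$
\Gamma X(\iota_+)=\Delta,\qquad\Gamma X(\iota_-)=0 .
$$
On $\Xh(\Dc_1)$, the map $\Gamma$ is the inclusion in the even case and $\int$
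in the odd case.

Put $\phi=\tau'\Pi\Gamma$, with values in $Y$ or $Y[1]$. By Proposition
\ref{pPi}, $\tau'\Pi\Delta$ factors through $X_{n+s-1}(\Ac)$. Hence
\begin{equation}\label{diff}
(u,\te)\mapsto(\iota_+u,\ \tau'\Pi\Delta\,\te)-(\iota_-u,\ 0)
\end{equation}
is a homomorphism $MK^{\Lc}_{n+s}(\Ac)\to M^{\Lc}_{n+s}(\Dc;\phi)$. The
underlying topological class is killed by $\pi_*$. Split exactness gives
$$
\Kt_*(\Lc\hot\Dc)=\Kt_*(\Lc\hot\Dc_1)\oplus\iota_{-*}\Kt_*(\Lc\hot\Ac),
$$
and $\phi c$ vanishes on the second summand. Compare the sequences (\ref{ex})
for $\Dc_1$ and $\Dc$. They show that $M^{\Lc}_{n+s}(\Dc_1;\phi)$ maps
isomorphically onto the subgroup of elements whose topological class is killed
by $\pi_*$. Using Lemma \ref{lsusp} in the odd case, we obtain in both cases a
homomorphism
\begin{equation}\label{first}
MK^{\Lc}_{n+s}(\Ac)\to M^{\Lc}_n(\qf;\tau'\Pi).
\end{equation}

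\medskip\noindent{\bf ii) Taking the trace.} Let $v\in U_i(\Lc\hot\qf)$. Formula
(\ref{char}) contains $2r+1$ factors of positive weight, so $c(v)$ lies in
$W^{s+1}\Xh(\qf)$. For a path the same is true of $\int c(v)$. The homomorphism
$T\qf\to\Ic\hot T\Bc$ preserves canonical lifts and commutes with the homotopy
formula. Hence
\begin{equation}\label{strict}
\tau c(v)=c(\varphi v),\qquad\tau\Int c(v)=\Int c(\varphi v),
\end{equation}
where the right-hand sides are formed with $\Lc\hot\Ic$ in place of $\Lc$. On
$W^{s+1}\Xh(\qf)$ we have $\tau'\Pi-J\tau=[\d,K']$, with $K'=\tau'H+K$. Send
$$
(v,\te)\mapsto\big(\varphi v,\ \te-K'c(v)\big).
$$
The new chain has boundary $Jc(\varphi v)$. For a path $v$ we have
$$
\tau'\Pi\Int c(v)\equiv J\Int c(\varphi v)+K'c(v(1))-K'c(v(0))
$$
modulo boundaries, so the equivalence relation is respected. This gives a
homomorphism
$$
M^{\Lc}_n(\qf;\tau'\Pi)\to M_n^{\Lc\hot\Ic}(\Bc;J)\cong MK_n^{\Lc\hot\Ic}(\Bc),
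$$
the last isomorphism coming from Definition \ref{dext} i). Its composite with
(\ref{first}) is $\rho_!$. Every step is natural in $\Ac$.

\medskip\noindent{\bf iii) Compatibilities.} On topological $K$-theory the
construction is $\varphi_*(\iota_{+*}-\iota_{-*})$, with $\beta^{-1}$ inserted
in the odd case. In the even case it sends an invertible $g$ to
$\rho_+(g)\rho_-(g)^{-1}$. In the odd case, with $z=e^{2\pi i\xi}$ and
$f=\rho(g)^{-1}p_0\rho(g)$, one has
$$
\varphi\big(\iota_-(g)^{-1}\iota_+(g)\big)
=(1+(z-1)f)(1+(z-1)p_0)^{-1}=\beta(f),
$$
so $g$ is sent to $f$. These are the formulas of \cite{P}, and the case of
$\Kt_0$ follows by suspension. The right square of (\ref{rr}) commutes by
construction. Taking $u$ trivial shows that the middle square commutes in the
even case and anticommutes in the odd case.

The negative Chern character of (\ref{diff}) is
$\tau'\Pi\Delta(c(u)-\d\tilde\te)$. Passing to $\Dc_1$ does not change it, and
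the inverse suspension in the odd case divides it by $\la$. Step ii) does not
change it either, since
$$
Jc(\varphi v)-\d(\tilde\te-K'c(v))=\tau'\Pi c(v)-\d\tilde\te .
$$
So the negative Chern character intertwines $\rho_!$ with $\ch^s(\rho)$. The
same computation with $F\Yh$ replaced by $\Yh$ gives
$\ch(\rho_!u)=\ch^s(\rho)\,\ch(u)$ in $HP_*(\Bc)$, for $u$ of either parity.
This yields the left square.

\medskip\noindent{\bf iv) Conjugation.} A quasihomomorphism is a homomorphism
from $\Ac$ to the algebra $\Ac'=\Ec^s_+$ of \cite{P}, followed by the
tautological quasihomomorphism of $\Ac'$. Conjugation composes this homomorphism
with $\mathrm{Ad}\,U$, for an invertible $U\in\Ac'^+$. By naturality it is
enough to show that $\mathrm{Ad}\,U$ acts trivially on each of our functors
$\Phi$ evaluated at $\Ac'$.

One has $\Phi(\Ac'^+)=\Phi(\Ac')\oplus\Phi(\cc)$, and both corner embeddings of
the unital algebra $\Ac'^+$ in $M_2(\Ac'^+)$ induce isomorphisms. These facts
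are standard for $\Kt$ and the cyclic theories, and they follow for $MK$ by the
five lemma. Conjugation by $\mathrm{diag}(U,1)$ fixes the lower corner, so it
acts trivially on $\Phi(M_2(\Ac'^+))$. On the upper corner it restricts to
$\mathrm{Ad}\,U$, which therefore acts trivially too. \cqfd

\section{Optimality of the degree}\label{sopt}

\begin{theorem}\label{topt}
Let $p\ge0$, $n\ge1$ and $0\le s<\max(p,n)$, with $s\equiv p$ mod 2. There are a
$(p+1)$-summable quasihomomorphism $\rho$ of this parity and a class
$u\in\Kt_{n+s+1}(\Ac)$ such that
$$
\ch(u)=0\ \mbox{ in }HC_{n+s-1}(\Ac),\qquad
\ch(\rho_!u)\ne0\ \mbox{ in }HC_{n-1}(\Bc).
$$
Hence, for $\Lc=\cc$, no map makes the left square of (\ref{rr}) commute, even
up to sign. If $s<p$ one can take $\Bc$ unital and $\Ic$ a Schatten ideal. If
$s<n$ one can take $\Ic=\cc$.
\end{theorem}
{\it Proof:} Put $m=n-1$ and $d=s+2$, and let $\Ac=C^\infty(T^d\times T^m)$ be
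the algebra of smooth functions on a product of tori. Let $u\in\Kt_{m+d}(\Ac)$
be the external product of the Bott classes of the top cells of the two factors.
Its Chern character lies in de Rham degree $m+d$. By Connes' computation
\cite{C}, the group $HC_{m+d-2}(\Ac)$ involves only forms of degree
$\le m+d-2$. So $\ch(u)$ vanishes there.

The Dirac operator of $T^d$ defines a Fredholm module of parity $d$, with
commutators in the Schatten ideal $\ell^{d+1}$ \cite{C}. Tensoring with
$\Bc_0=C^\infty(T^m)$ gives a quasihomomorphism $\rho_0$ from $\Ac$ to $\Bc_0$,
with $\Ic=\ell^{d+1}$ \cite[Examples 3.3 and 3.4]{P}. Its index on the Bott
class of $T^d$ is $\pm1$. By multiplicativity of the index, $\rho_{0!}u$ is, up
to sign, the Bott class of $T^m$ tensored with a projection of rank one. Let
$\Psi$ be the cyclic $m$-cocycle on $\Bc_0$ given by integration over $T^m$.
Then
\begin{equation}\label{ind}
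\Psi\big(\ch(\rho_{0!}u)\big)\ne0 .
\end{equation}
If $s<p$, then $d\le p$, so $\ell^{d+1}$ is $(p+1)$-summable and $\rho=\rho_0$
is the required example.

Suppose now that $s<n$, that is, $d\le m+2$. Form the algebras $\Qc$ and $\qf$
of section \ref{sbiv} for the parity of $d$. Take $\Bc=\qf$, $\Ec=\Qc$ and
$\Ic=\cc$. In the even case let $\rho=(\iota,\bar\iota)$. In the odd case let
$\rho(a)$ be the matrix with entries $P_i\,\iota(a)P_j$, where
$P_1,P_2=\frac12(1\pm\epsilon)$. Put $v=\rho_!u$. Let $\varphi$ and
$\tau:W^{d+1}C(\qf)\to C(\Bc_0)$ be the maps attached to $\rho_0$. Then
$\varphi\rho$ equals $\rho_0$, up to rows and columns of zeros in the odd case.
Hence $\varphi_*v=\rho_{0!}u$.

Define a cyclic cochain $\psi$ on $C_m(\qf)$ by
$$
\psi=\Psi\,\tau\,e_{d+1}\ \mbox{ in weights}\ge d+1,\qquad
\psi=0\ \mbox{ in weights}\le d .
$$
It is a cocycle. Indeed a word $w\in C_{m+1}(\qf)$ has weight at least
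$m+2\ge d$. If its weight is $d$, then all components of $bw$ have weight
congruent to $d$ mod 2, and $\psi$ kills them. If its weight is larger, then
$\psi(bw)=\Psi(b\,\tau e_{d+1}w)=0$.

Represent $\ch(v)$ by (\ref{char}) with $2r\ge d$, so that
$c(v)\in W^{d+1}\Xh(\qf)$. By naturality of (\ref{hom}),
$$
\psi(\ch(v))=\tfrac12\,\Psi\big(\tau c(v)+(-1)^{d+1}\tau c(\si v)\big).
$$
For even $d$, the flip exchanges $\iota$ and $\bar\iota$, so $\si_*v=-v$. For
odd $d$, $\varphi\si$ is conjugate to $\varphi$ by $\mathrm{diag}(1,-1)$, so
$\tau\si=\tau$. In both cases (\ref{strict}) shows that $\psi(\ch(v))$ is the
nonzero number (\ref{ind}). Thus $\ch(v)\ne0$ in $HC_m(\qf)$. \cqfd

\begin{remark}\textup{The algebra $\Ic=\cc$ is multiplicative and $1$-summable.
So admissibility cannot simply be deleted from \cite[Theorem 6.3]{P}: the
conclusion then fails in every target degree $n>p$. For $m=0$ and $d=2$, the
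cocycle $\psi$ is a continuous trace on $\qf$, of the kind studied in \cite{CC}.
Reading the same example with $\Ic=\qf$ and $\Bc=\cc$ shows that the density
condition in (b) cannot be dropped when $p=0$. We do not know whether it is
needed when $p\ge1$.}
\end{remark}

\begin{thebibliography}{99}
\bibitem{C} A. Connes, Non-commutative differential geometry, {\it Publ. Math.
IHES} {\bf 62} (1985).
\bibitem{CC} A. Connes, J. Cuntz, Quasi homomorphismes, cohomologie cyclique et
positivit\'e, {\it Comm. Math. Phys.} {\bf 114} (1988).
\bibitem{Cu1} J. Cuntz, A new look at $KK$-theory, {\it K-Theory} {\bf 1} (1987).
\bibitem{Cu2} J. Cuntz, Excision in periodic cyclic theory for topological
algebras, in {\it Cyclic cohomology and noncommutative geometry}, Fields Inst.
Commun. {\bf 17} (1997).
\bibitem{CQ} J. Cuntz, D. Quillen, Cyclic homology and nonsingularity, {\it J.
Amer. Math. Soc.} {\bf 8} (1995).
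\bibitem{K} M. Karoubi, Homologie cyclique et $K$-th\'eorie, {\it Ast\'erisque}
{\bf 149} (1987).
\bibitem{Me} R. Meyer, Excision in entire cyclic cohomology, {\it J. Eur. Math.
Soc.} {\bf 3} (2001).
\bibitem{N1} V. Nistor, A bivariant Chern character for $p$-summable
quasihomomorphisms, {\it K-Theory} {\bf 5} (1991).
\bibitem{N2} V. Nistor, A bivariant Chern-Connes character, {\it Ann. of Math.}
{\bf 138} (1993).
\bibitem{P} D. Perrot, Secondary invariants for Fr\'echet algebras and
quasihomomorphisms, {\it Doc. Math.} {\bf 13} (2008). Numbering refers to
arXiv:0804.1042.
\bibitem{P2} D. Perrot, Quasihomomorphisms and the residue Chern character,
arXiv:0804.1048.
\bibitem{Ph} N. C. Phillips, $K$-theory for Fr\'echet algebras, {\it Internat.
J. Math.} {\bf 2} (1991).
\bibitem{Pu1} M. Puschnigg, Excision in cyclic homology theories, {\it Invent.
Math.} {\bf 143} (2001).
\bibitem{Pu2} M. Puschnigg, Excision and the Hodge filtration in periodic cyclic
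homology: the case of splitting and invertible extensions, {\it J. reine angew.
Math.} {\bf 593} (2006).
\bibitem{W} M. Wodzicki, Excision in cyclic homology and in rational algebraic
$K$-theory, {\it Ann. of Math.} {\bf 129} (1989).
\bibitem{Z} R. Zekri, A new description of Kasparov's theory of $C^*$-algebra
extensions, {\it J. Funct. Anal.} {\bf 84} (1989).
\end{thebibliography}

\end{document}
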